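# Persistent beats above threshold in large frustrated networks of parametric oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three parametric oscillators with fully frustrated dissipative coupling beat, instead of phase locking, as soon as a weak energy-preserving coupling is present. That result concerns the oscillation threshold and a coupling matrix tuned to a degeneracy. We prove that in large networks the effect needs no tuning and persists over a finite range of pump amplitudes. We consider $N$ oscillators with Gaussian random couplings, whose dissipative and energy-preserving parts have strengths $\tilde\alpha$ and $0<\tilde r\le\tilde\alpha$. Let the pump $\tilde h$ exceed its threshold by at most $\min\{\tilde r/2,\tilde\alpha/5\}$. With probability exponentially close to one, every fixed point of the nonlinear equations for the amplified quadratures then has a number of unstable directions proportional to $N$, and almost no trajectory converges. For $\tilde r\ll\tilde\alpha$ this holds up to $\tilde h-\tilde h_{\rm th}\simeq3\sqrt2\,\tilde r$. The constant is exact for the mean number of nearly stable fixed points, which changes there from exponentially small to exponentially large.

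## 1. Introduction

A degenerate parametric oscillator pumped above threshold chooses one of two phases. This makes it an elementary example of broken discrete time translation symmetry, and an analog of an Ising spin. A coherent Ising machine encodes an optimization problem in the dissipative coupling of many such oscillators and reads the answer from their steady state [1]. The scheme presupposes that the network reaches a steady state.

An energy-preserving component of the coupling can prevent this. Two oscillators beat persistently when that component dominates [2]. Calvanese Strinati *et al.* [3] found that, for three fully frustrated oscillators, an arbitrarily small component suffices at threshold. They left larger networks and general couplings open. Subsequent work [4] associated these beats with a degenerate leading eigenvalue, and observed that such degeneracies become rare in large random graphs. This leaves open whether the effect matters in a typical large network, and whether it survives in the nonlinear regime.

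Related questions arise in disordered systems. Dynamical mean-field theory predicts that asymmetric bonds destabilize spin-glass order [5,6]. The fixed points of the Ising machine with symmetric coupling were counted by replica methods in [7]. Fixed points of asymmetric and partially symmetric networks were counted in [8–11]; ref. [11] includes a replica count of the stable ones. Closest in spirit is the work of Ben Arous, Fyodorov and Khoruzhenko [12]. By a partly formal analysis of an isotropic Gaussian vector field, they found a regime of "absolute instability" without stable equilibria. In that model the Jacobian has the same law at every point. In an oscillator network it depends on all $N$ amplitudes, and we know of no earlier proof of such a regime at weak asymmetry.

Here we give that proof. Our main finding is that any nonzero energy-preserving coupling removes all stable states of a typical large frustrated network over a finite range of pump amplitudes. We also determine the boundary of this range for the mean number of states. It is linear in the asymmetry, whereas the boundary in [12] is quadratic.

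Section 2 recalls the amplitude equations. Section 3 introduces the random network and states the result, and section 4 derives it. Section 5 concludes. The random-matrix estimates are proved in the appendices.

## 2. Small networks

### 2.1. Model and notation

The slow amplitudes of parametric oscillators with pump depletion obey [3]

$$
\frac{\partial X_j}{\partial\tilde t}=\frac{\tilde h}{4}X_j^*-\frac12X_j-\frac{\tilde h\beta}{4}\left(3|X_j|^2X_j^*-X_j^3\right)+\frac12\sum_k\Gamma_{jk}X_k . \tag{1}
$$

Here $\tilde t$ is the slow time, $\tilde h$ is the pump, and $\beta>0$ measures depletion. The symmetric part of the real matrix $\Gamma$ is the dissipative coupling. Its antisymmetric part is the energy-preserving coupling. Real amplitudes form an invariant subspace, and as in [3] we work in it. We return to the imaginary parts in section 3.3.

### 2.2. Phase-locking and beats

The network *phase locks* if its amplitudes converge. We speak of *persistent beats* if they stay bounded and do not converge; periodicity is not implied.

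The criterion for beats used in [3] is that the eigenvalue of $\Gamma$ with largest real part be nonreal. This describes the immediate vicinity of threshold. At a finite distance above it, one must exclude every stable fixed point of a nonlinear system that can have exponentially many fixed points.

## 3. Many coupled parametric oscillators

### 3.1. Model

Let $\Gamma=\tilde\alpha J+\tilde rK$, where $J$ is symmetric and $K$ is antisymmetric. Their entries above the diagonal are independent centered Gaussians of variance $1/N$. The diagonal entries of $J$ are independent centered Gaussians of variance $2/N$, representing a small mismatch of losses. Thus $J$ is a Gaussian orthogonal ensemble (GOE) matrix, the coupling of the Sherrington–Kirkpatrick model. Define

$$
r=\frac{\tilde r}{\tilde\alpha}\in(0,1],\qquad M=\frac{J+rK}{\sqrt{1+r^2}},\qquad \tau=\frac{1-r^2}{1+r^2}.
$$

After rescaling time and amplitudes, the real form of (1) is

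$$
\dot x_j=-ax_j-x_j^3+\sum_kM_{jk}x_k,\qquad a=\frac{2-\tilde h}{2\tilde\alpha\sqrt{1+r^2}} . \tag{2}
$$

The largest real part of the eigenvalues of $M$ tends to $1+\tau$ [13]. The distance above the large-$N$ threshold is therefore

$$
\varepsilon=1+\tau-a=\frac{\tilde h-\tilde h_{\rm th}}{2\tilde\alpha\sqrt{1+r^2}} .
$$

Solutions of (2) are bounded, because $\sum_jx_j^4\ge|x|^4/N$. The fixed-point equations express each $x_j^3$ as a linear form, so they have at most $3^N$ solutions.

### 3.2. Purely dissipative network

For $r=0$, equation (2) is a gradient flow with finitely many fixed points. Every trajectory converges, at every pump and for every $N$.

### 3.3. Network with energy-preserving coupling

The *index* of a fixed point is the number of eigenvalues of its Jacobian with positive real part. Let $\mathcal N_\theta$ count the fixed points of (2) with index at most $\theta N$.

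**Theorem.** *There are absolute constants $\varepsilon_0,C_0>0$ such that the following holds for fixed $0<r\le1$ and $\varepsilon>0$.*

*(a) Suppose that either*

$$
\varepsilon\le\min\{r/4,\,1/10\},\qquad\text{or}\qquad \varepsilon\le\varepsilon_0\ \text{ and }\ r\ge\tfrac{\sqrt2}{3}\varepsilon+C_0\varepsilon^2 .
$$

*Then there are $\theta,\kappa>0$ such that $\mathbb E\,\mathcal N_\theta\le e^{-\kappa N}$ for all large $N$.*

*(b) Suppose that $\varepsilon\le\varepsilon_0$ and $r\le\frac{\sqrt2}{3}\varepsilon-C_0\varepsilon^2$. Then there is $\kappa>0$ such that, for every $\theta>0$, $\mathbb E\,\mathcal N_\theta\ge e^{\kappa N}$ for all large $N$.*

In the original variables the boundary is $\tilde h-\tilde h_{\rm th}=3\sqrt2\,\tilde r\,[1+O(r)]$.

**Corollary.** *In case (a), with probability at least $1-e^{-\kappa N}$, every fixed point has index greater than $\theta N$, and Lebesgue-almost every initial condition gives persistent beats.*

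The first assertion is Markov's inequality. By the center-stable manifold theorem [14], the initial conditions attracted to a fixed point of positive index form a null set. There are finitely many fixed points, which gives the second assertion.

The imaginary parts do not restore locking in the weakly depleted region $\max_j\beta|X_j|^2\le1/6$. For $X=X_R+iX_I$, equation (1) gives

$$
\partial_{\tilde t}X_{j,I}=\Big[-\tfrac{\tilde h}{4}-\tfrac12+\tfrac{\tilde h\beta}{2}\big(3X_{j,R}^2+X_{j,I}^2\big)\Big]X_{j,I}+\tfrac12(\Gamma X_I)_j .
$$

In that region the bracket is at most $-1/2$. If $\tilde\alpha<1/2$, then $\tilde\alpha\|J\|<1$ with probability tending to one. Taking the scalar product with $X_I$ shows that every fixed point in the region is real. It inherits the unstable directions of (2).

## 4. Counting the phase-locked states

Throughout, $0<\varepsilon\le1/10$. The letter $C$ denotes constants independent of $N$.

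### 4.1. Mean number of fixed points

In law, $M=\sqrt\tau H+\sigma W$ with $\sigma^2=1-\tau>0$. Here $H$ is distributed as $J$, and $W$ is independent of $H$, with independent Gaussian entries of variance $1/N$. Set

$$
f(x)=ax+x^3,\qquad B=\mathrm{diag}(a+3x_j^2)-\sqrt\tau H,\qquad T=B-\sigma W,
$$

where $f$ acts entrywise. Fixed points solve $Mx=f(x)$, and the Jacobian is $-T$.

Let $\mathcal G=\{\|H\|,\|W\|\le10\}$. Its complement has probability at most $e^{-2N}$ for large $N$, so it contributes at most $(3/e^2)^N$ to $\mathbb E\,\mathcal N_\theta$.

Brackets denote averages over a probability measure $\mu$ on $\mathbb R$, such as the empirical measure of the entries of $x$. On $\mathcal G$ a fixed point obeys $|x^3|\le22|x|$. Its empirical measure therefore lies in

$$
\mathcal K=\{\mu:\langle x^6\rangle\le22^3\}.
$$

This set is weakly compact. Moments of order at most four are continuous on it, and the sixth moment is lower semicontinuous.

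Put $q=\langle x^2\rangle$ and $c=2\tau/(1+\tau)=1-r^2$. For $x\neq0$, the vector $Mx$ is centered Gaussian with covariance $q(1+\tau xx^T/|x|^2)$. Its density at $f(x)$ is $(1+\tau)^{-1/2}e^{N\Phi}$, where

$$
\Phi=-\frac12\log(2\pi q)-\frac{\langle f^2\rangle}{2q}+\frac c4\frac{\langle xf\rangle^2}{q^2}.
$$

By the Kac–Rice formula [15], the mean number of nonzero fixed points satisfying a condition $\mathcal E$ is

$$
(1+\tau)^{-1/2}\int e^{N\Phi}\;\mathbb E\big[\,|\det T|\,1_{\mathcal E}\,\big|\,Mx=f(x)\big]\,dx . \tag{3}
$$

Suppose the empirical measure of $x$ tends to $\mu$. By Pastur's theorem [16], the spectral measure of $B$ tends to a measure $\rho$ whose transform satisfies, for large real $\zeta$,

$$
G(\zeta):=\int\frac{d\rho(y)}{\zeta+y}=\Big\langle\frac1{a+3x^2+\zeta-\tau G(\zeta)}\Big\rangle . \tag{4}
$$

Write $U(\zeta)=\int\log|\zeta+y|\,d\rho(y)$. Call $\mu$ *admissible* if

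$$
\operatorname{supp}\rho\subset[0,\infty)\qquad\text{and}\qquad\sigma^2\int y^{-2}\,d\rho(y)\le1 .
$$

The second inequality is the known condition for the origin not to lie inside the bulk spectrum of a deformed Ginibre matrix [17]. We need more than this typical behavior, since rare events can dominate (3).

Let $x=x^{(N)}$ have empirical measures in $\mathcal K$ converging to $\mu$. Let $\mathbb P_*$ be the law of $(H,W)$ conditioned on prescribed values of $He$ and $We$, of norm at most 10, where $e$ is a unit vector. All these data may depend on $N$.

**Proposition 1.** *Let $\theta_N\to0$. Let $\mathcal E$ be the event that $\mathcal G$ holds and $T$ has at most $\theta_NN$ eigenvalues with negative real part. If $\mu$ is admissible, then*

$$
\mathbb E_*\big[|\det T|1_{\mathcal E}\big]\le e^{N(U(0)+o(1))}.
$$

*Otherwise $N^{-1}\log\mathbb P_*(\mathcal E)\to-\infty$.*

**Proposition 2.** *Suppose that $\mu\ne\delta_0$, $e=x/|x|$, and the conditioning implies $Mx=f(x)$. Suppose also that $\operatorname{supp}\rho\subset(0,\infty)$ and $\sigma^2\int y^{-2}d\rho<1$. With $\mathbb P_*$-probability tending to one, $T$ has $o(N)$ eigenvalues with negative real part and $|\det T|\ge e^{N(U(0)-o(1))}$.*

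The proofs are in Appendices C and D. Appendix A shows that an admissible measure, with $g=G(0)$, $b=a-\tau g$ and $\psi=b+3x^2$, satisfies

$$
b\ge1-\varepsilon,\qquad g=\langle\psi^{-1}\rangle,\qquad s:=\langle\psi^{-2}\rangle\le1,\qquad U(0)=\langle\log\psi\rangle+\tfrac{\tau}{2}g^2 . \tag{5}
$$

The measure $\delta_0$ is not admissible. Otherwise $b=1/g\ge1$ and $a=b+\tau/b\ge1+\tau$, contrary to $\varepsilon>0$.

Let $\mathcal S$ denote differential entropy, and define the complexity

$$
\Sigma(\mu)=\mathcal S(\mu)+\Phi(\mu)+U(0).
$$

**Reduction.** *The conclusion of part (a) holds if $\Sigma(\mu)<0$ for every admissible $\mu\in\mathcal K$.*

By a diagonal argument, it suffices to show that $\mathbb E\,\mathcal N_{\theta_N}$ has a negative exponential rate for every sequence $\theta_N\to0$. The fixed point $x=0$ is covered by Proposition 1 with $\mu=\delta_0$ and any $e$.

For the other fixed points, take $e=x/|x|$. Then $|Te|=2|x^3|/|x|\le2|x|^2$. On $\mathcal G$ the squared Hilbert–Schmidt norm of $T$ is at most $CN$, so Hadamard's inequality gives $|\det T|\le C^N|x|^2$. Also

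$$
\int_{q\le22}|x|^2e^{N\Phi}dx\le\int_{q\le22}|x|^2(2\pi q)^{-N/2}dx\le C^N .
$$

By Proposition 1, each nonadmissible measure thus has a neighborhood whose contribution to (3) has a negative rate.

Near an admissible $\mu$, the functional $\Phi$ is upper semicontinuous. By Sanov's theorem [18], the volume of the vectors whose empirical measure lies in a shrinking neighborhood of $\mu$ has rate at most $\mathcal S(\mu)$. With Proposition 1, the rate of their contribution is at most $\Sigma(\mu)$ in the limit. Finitely many such neighborhoods cover $\mathcal K$, which proves the reduction.

### 4.2. Complexity as a relative entropy

For admissible $\mu$, subtract the reaction field $\tau gx$ from $f$, as in the Bray–Moore count of spin-glass states [19]. Define

$$
w=\frac{x}{\sqrt q},\qquad z=\frac{f-\tau gx}{\sqrt q}=bw+qw^3,\qquad m=\langle zw\rangle,\qquad d=m-g .
$$

Then $\langle w^2\rangle=1$ and $dz/dw=\psi$. Let $\mathcal H$ be the relative entropy of the law of $z$ with respect to the standard Gaussian $\gamma$.

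The entropy of $z$ is $\mathcal S(\mu)+\langle\log\psi\rangle-\frac12\log q$. Moreover,

$$
\langle f^2\rangle/q=\langle z^2\rangle+2\tau gm+\tau^2g^2,\qquad \langle xf\rangle/q=m+\tau g .
$$

Substitution gives

$$
\Sigma=\frac c4d^2-\mathcal H . \tag{6}
$$

For $\lambda<b$, the variable $z-\lambda w$ is an increasing function of $z$. Its relative entropy with respect to $\gamma$ is

$$
\mathcal H-\lambda m+\lambda^2/2-\langle\log(1-\lambda/\psi)\rangle\ \ge0 .
$$

Write $\log(1-u)=-u-u^2\Theta(u)$, where $\Theta(u)=\int_0^1v(1-uv)^{-1}dv$ is increasing and convex. We obtain

$$
\mathcal H\ge\lambda d-\frac{\lambda^2}{2}-\lambda^2\big\langle\psi^{-2}\Theta(\lambda/\psi)\big\rangle , \tag{7}
$$

with equality when $z-\lambda w$ is standard Gaussian.

We also need one Gaussian average. For $b$ near 1 and small $q$,

$$
w(z)=z/b-qz^3/b^4+O(q^2|z|^5),\qquad w'(z)=1/b-3qz^2/b^4+O(q^2z^4).
$$

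The bilinear form $\langle\phi_1'\phi_2'-\phi_1\phi_2\rangle_\gamma$ vanishes when $\phi_1=z$, and equals 12 when $\phi_1=\phi_2=z^3$. Hence

$$
\langle w'^2-w^2\rangle_\gamma=12q^2b^{-8}+O(q^3). \tag{8}
$$

### 4.3. An explicit region of beats

Suppose that $\mu$ is admissible and $\Sigma(\mu)\ge0$. We show that $r<4\varepsilon$. Put $\Delta=1-g\in[0,1)$, so that $b=1-\varepsilon+\tau\Delta$.

**Sign of $d$.** We cannot have $\mathcal H=0$. In that case $w$ would be an odd nonlinear function of a standard Gaussian, and the Gaussian Poincaré inequality would give $1=\langle w^2\rangle<\langle w'^2\rangle=s$. Thus (6) implies $c>0$ and $d\neq0$.

If $d<0$, take $\lambda=d/2$ in (7). Since $\Theta\le1/2$ on the negative axis, $\mathcal H\ge d^2/4$. Then $\Sigma\le-r^2d^2/4<0$, a contradiction. So $d>0$.

**Size of $d$.** We claim that

$$
mg\le1,\qquad d\le\tfrac52\Delta . \tag{9}
$$

Both are immediate if $m\le1$, so let $m>1$. We have $\langle z^2\rangle\ge m^2$, and a Gaussian maximizes entropy at a given second moment. Therefore

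$$
F(m):=\tfrac12(m^2-1)-\log m\le\mathcal H\le d^2/4 .
$$

The function $F(m)-\frac14(m-1/m)^2$ vanishes at $m=1$ and has derivative $(m^2-1)^2/(2m^3)$. Hence $d\ge m-1/m$, which is $mg\le1$.

Next put $y=m-1$, so that $d=y+\Delta$ and $F=y^2/2+y-\log(1+y)$. Suppose that $y>3\Delta/2$.

- If $y\le3/2$, then $F\ge\frac{y^2}{2}\big(1+\frac1{1+y}\big)\ge0.7y^2>\frac{25}{36}y^2>d^2/4$.
- If $y>3/2$, then $F>y^2/2+1/2\ge(y+1)^2/4\ge d^2/4$.

Both cases are impossible, which proves (9).

**Main inequality.** Take $\lambda=cd/2$ and $u=\lambda/b$. By (9),

$$
u\le\frac{5c\Delta/4}{0.9+\tau\Delta}\le\frac{2.5\,\tau}{(1+\tau)(0.9+\tau)}\le\frac{2.5}{(1+\sqrt{0.9})^2}<\frac23 .
$$

Equations (6) and (7) give $0\le\Sigma\le\lambda^2[-1/c+1/2+s\Theta(u)]$. Since $1/c\ge1+r^2$,

$$
r^2+\frac{1-s}{2}\le s\Big[\Theta(u)-\frac12\Big]. \tag{10}
$$

Convexity and $\Theta(2/3)<1$ give $\Theta(u)-1/2\le3u/4$. We also have $s\le g/b$, and (9) gives $gd\le1-g^2\le2\Delta$. Hence

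$$
r^2+\frac{1-s}{2}\le\frac{3c\Delta}{4b^2}. \tag{11}
$$

Now use $1-s\ge(b-g)/b=[(1+\tau)\Delta-\varepsilon]/b$, together with $b\ge0.9$ and $c\le(1+\tau)/2=1/(1+r^2)$. Multiplying (11) by $b$ yields

$$
br^2+\frac{\Delta}{6(1+r^2)}\le\frac\varepsilon2 .
$$

Thus $r^2\le5\varepsilon/9$ and $\Delta\le3\varepsilon(1+r^2)$.

If $\varepsilon>0.035$, this already gives $r<4\varepsilon$. Otherwise $r^2\le0.02$, $\Delta\le3.06\,\varepsilon<0.11$ and $b\ge0.965$. Using $m\le1/g$ and $1-\tau\le2r^2$, we find

$$
q\le q\langle w^4\rangle=m-b\le\varepsilon+\Delta\Big(\frac1{1-\Delta}-\tau\Big)\le1.6\,\varepsilon .
$$

The variance of $1/\psi$ is then bounded by

$$
s-g^2\le\langle(b^{-1}-\psi^{-1})^2\rangle\le9q^2\langle w^4\rangle/b^4\le27\varepsilon^2 .
$$

Insert $1-s=2\Delta-\Delta^2-(s-g^2)$ in (11). Since $1-\Delta/2-3/(4b^2)>1/8$,

$$
r^2+\Delta/8\le14\varepsilon^2 . \tag{12}
$$

Again $r<4\varepsilon$. This proves the first case of part (a).

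### 4.4. Boundary at weak coupling

Keep the same assumptions and let $\varepsilon$ be small. All implied constants in this subsection are absolute.

By (6), (9) and (12), the quantities $r^2,\Delta,d$ are $O(\varepsilon^2)$, and $\mathcal H=O(\varepsilon^4)$. Thus $b=1-\varepsilon+O(\varepsilon^2)$. Expanding (5) gives $g=1+\varepsilon-3q+O(\varepsilon^2)$, so

$$
q=\varepsilon/3+O(\varepsilon^2).
$$

Consider the function of $z$

$$
\Xi=zw-w'-w^2+w'^2=(b-1)w^2+qw^4+(1-\psi)/\psi^2 .
$$

Its mean under the law of $z$ is $d-(1-s)$. By Gaussian integration by parts and (8), its mean under $\gamma$ is $12q^2+O(\varepsilon^3)$.

To compare the two means, note that $|w|\le|z|/b$ and $qw^4\le z^2/(4b)$. These give

$$
|\Xi|\le C\min\{\varepsilon(1+z^4),\,1+z^2\}.
$$

The variational inequality for relative entropy therefore yields

$$
\pm\varepsilon\langle\Xi\rangle\le\mathcal H+\log\langle e^{\pm\varepsilon\Xi}\rangle_\gamma\le\pm\varepsilon\langle\Xi\rangle_\gamma+O(\varepsilon^4).
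$$

Consequently

$$
d=(1-s)+12q^2+O(\varepsilon^3).
$$

Since $\Theta(u)=1/2+u/3+O(u^2)$, the right side of (10) is $d/6+O(\varepsilon^3)$. Hence

$$
r^2\le2q^2-\frac{1-s}{3}+O(\varepsilon^3)\le\frac29\varepsilon^2+O(\varepsilon^3).
$$

For $C_0$ large enough, this contradicts $r\ge\frac{\sqrt2}{3}\varepsilon+C_0\varepsilon^2$. Part (a) is proved.

### 4.5. Beyond the boundary

To prove part (b), we construct a measure for which (7) is an equality. Let $\xi$ be standard Gaussian. For small $q>0$, define $w$ by $b_0w+qw^3=\xi$, with $b_0$ chosen so that $\langle w^2\rangle=1$. The expansions leading to (8) give

$$
b_0=1-3q+O(q^2),\qquad\langle(b_0+3qw^2)^{-2}\rangle=1+12q^2+O(q^3).
$$

For $0\le\lambda\le7q^2$, set $b=b_0+\lambda$ and $\psi=b+3qw^2$. Then

$$
s=\langle\psi^{-2}\rangle=1+12q^2-2\lambda+O(q^3).
$$

Take $\lambda=6q^2+Aq^3$, with $A$ a sufficiently large absolute constant. For small $q$ we then have $s<1$ and $s=1+O(q^3)$. The variance of $1/\psi$ is $O(q^2)$, so $g=\langle\psi^{-1}\rangle=1+O(q^2)$.

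The equation $a=b+\tau g$ now reads $\varepsilon=3q+O(q^2)$, with a right side continuous in $q$. It has a solution $q=\varepsilon/3+O(\varepsilon^2)$ for every small $\varepsilon$. Let $\mu$ be the law of $\sqrt q\,w$. By Appendix A it is admissible, with these values of $b$ and $g$, and $\rho$ satisfies the strict hypotheses of Proposition 2.

Here $z-\lambda w=\xi$. Integration by parts gives $m=\lambda+\langle(\psi-\lambda)^{-1}\rangle$, so $d=2\lambda+O(q^4)$. Equality in (7) gives

$$
\mathcal H=\lambda d-\lambda^2-\lambda^3/3+O(q^7).
$$

For $r\le\varepsilon$, equation (6) becomes

$$
\Sigma=\Big(\frac d2-\lambda\Big)^2-\frac{r^2d^2}{4}+\frac{\lambda^3}{3}+O(q^7)=\frac49\varepsilon^4\Big(\frac29\varepsilon^2-r^2\Big)+O(\varepsilon^7). \tag{13}
$$

This is positive under the hypothesis of part (b), for $C_0$ large enough.

Restrict (3) to a typical set of independent samples from $\mu$. On this set the empirical measure, the moments up to order six, and the average log-density converge to their values under $\mu$. Its volume is at least $e^{N(\mathcal S(\mu)-o(1))}$, and $\Phi\to\Phi(\mu)$ on it.

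Given $Mx=f(x)$, the vectors $He$ and $We$, with $e=x/|x|$, have conditional means of norm at most $|f|/|x|\le3$. Their covariances are at most $2/N$ times the identity. Their norms are thus at most 10 with probability tending to one. Proposition 2 gives

$$
\mathbb E\,\mathcal N_\theta\ge e^{N(\Sigma(\mu)-o(1))}
$$

for every $\theta>0$. This proves part (b). ∎

## 5. Conclusions

The failure of phase locking found in [3] for three tuned oscillators at threshold occurs in almost every large Gaussian network. It holds for the nonlinear dynamics, at any nonzero energy-preserving coupling, over a finite range of pump amplitudes. For weak coupling, every fixed point is unstable up to $\tilde h-\tilde h_{\rm th}\simeq3\sqrt2\,\tilde r$. A machine that reads out a steady state must be pumped beyond this range.

The two parts of the theorem have different scope. Part (a) holds for typical individual networks. Part (b) concerns the mean number of fixed points of small index. It shows that the constant in the first-moment bound cannot be improved, but does not prove that a typical network locks beyond the boundary. We have also not determined whether the beats are periodic or chaotic, or which oscillators change sign. These questions, and the extension to non-Gaussian couplings, remain open.

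## Appendix A. Admissible measures

Let $\mu$ be admissible. Then $G$ is analytic for $\zeta>0$, and $I(\zeta):=-G'(\zeta)\le\sigma^{-2}$. Equation (4) continues down the real axis as long as $a+\zeta-\tau G(\zeta)>0$. Differentiating it gives

$$
\big\langle(a+3x^2+\zeta-\tau G)^{-2}\big\rangle=\frac{I}{1+\tau I}\le\frac1{\sigma^2+\tau}=1 . \tag{14}
$$

By Jensen's inequality $G\le1$, and hence $a+\zeta-\tau G\ge1-\varepsilon$. The continuation therefore reaches $\zeta=0$. Furthermore,

$$
U(\zeta)=\langle\log(a+3x^2+\zeta-\tau G)\rangle+\tau G^2/2,
$$

because both sides have derivative $G$ and equal $\log\zeta+o(1)$ at infinity. This proves (5).

Conversely, suppose that $b>0$ satisfies $a=b+\tau\langle(b+3x^2)^{-1}\rangle$ and $s=\langle(b+3x^2)^{-2}\rangle<1$. The map

$$
\omega\mapsto\zeta=\omega-a+\tau\langle(\omega+3x^2)^{-1}\rangle
$$

sends $b$ to 0 and has positive derivative on a neighborhood of $[b,\infty)$. Its inverse continues $G$ analytically to a real interval $(-\delta,\infty)$, with $G(0)=\langle(b+3x^2)^{-1}\rangle$. Stieltjes inversion gives $\operatorname{supp}\rho\subset[\delta,\infty)$. The identity in (14) gives $I(0)=s/(1-\tau s)<\sigma^{-2}$.

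## Appendix B. A bound on inverse determinants

Let $N/2\le n\le N$ and $\ell=e^{-N^2}$. For a real $n\times n$ matrix $T'$, put

$$
\mathcal D(T')=\det(T'^TT'+\ell^2)^{1/2}.
$$

If $\|T'\|_{\rm HS}^2\le CN$, then for large $N$

$$
\mathcal D(T')\le2|\det T'|+e^{-N^2/2}. \tag{15}
$$

Indeed, if every singular value is at least $\sqrt n\,\ell$, then $\mathcal D\le e^{1/2}|\det T'|$. Otherwise the arithmetic–geometric mean inequality gives $\mathcal D\le\sqrt{n+1}\,\ell\,C^N$.

Now let $T'=B'-\sigma W'$, where $B'$ is deterministic and $W'$ has independent centered Gaussian entries of variance $1/N$. We claim that for every $\eta>0$,

$$
\mathbb E\,\mathcal D(T')^{-1}\le CN^3\,e^{N\eta/(2\sigma^2)}\det(B'^TB'+\eta)^{-1/2}. \tag{16}
$$

Start from

$$
\mathcal D(T')^{-1}=\int_{\mathbb R^n}e^{-|T'v|^2/2-\ell^2|v|^2/2}\frac{dv}{(2\pi)^{n/2}} . \tag{17}
$$

Put $R=\sqrt N/\sigma$ and $Q=|v|^2/R^2$. Then

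$$
\mathbb E\,e^{-|T'v|^2/2}=(1+Q)^{-n/2}e^{-|B'v|^2/[2(1+Q)]}.
$$

The substitution $y=v/\sqrt{1+Q}$ maps $\mathbb R^n$ onto the ball $|y|<R$, with Jacobian $(1+Q)^{-n/2-1}$. In polar coordinates with $|y|=Ru$,

$$
\mathbb E\,\mathcal D^{-1}=\int_0^1k(u)\,\phi(u)\,u^{n-1}du,\qquad k(u)=\frac{e^{-\ell^2R^2u^2/[2(1-u^2)]}}{1-u^2}.
$$

Here $\phi(u)$ is a constant times the spherical average of $e^{-|B'y|^2/2}$, and is nonincreasing. Its integral satisfies

$$
Z:=\int_0^1\phi(u)u^{n-1}du=\int_{|y|<R}e^{-|B'y|^2/2}\frac{dy}{(2\pi)^{n/2}}\le e^{\eta R^2/2}\det(B'^TB'+\eta)^{-1/2}.
$$

For $u\le1/2$ we have $k\le4/3$. For $u>1/2$, monotonicity gives $\phi(u)u^{n-1}\le2nZ$, while $\int_{1/2}^1k\,du\le C\log(1/\ell)=CN^2$. This proves (16).

## Appendix C. Proof of Proposition 1

**Step 1: resolvents far from the spectrum.** Let $\Pi=1-ee^T$. Under $\mathbb P_*$,

$$
H=\Pi H_0\Pi+H_1,\qquad W=W_0\Pi+W_1 .
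$$

The matrices $H_0,W_0$ are unconditioned. The matrices $H_1,W_1$ are deterministic, of rank at most two and norm at most 20. The event

$$
\mathcal G'=\{\|\Pi H_0\Pi\|,\|W_0\Pi\|\le10\}
$$

contains $\mathcal G$ and has probability exponentially close to one.

For real $\zeta\ge100$, both $N^{-1}\operatorname{tr}(\zeta+B)^{-1}$ and $N^{-1}\operatorname{tr}(\zeta+T)^{-1}$ converge in probability to $G(\zeta)$. Bounded-rank changes do not affect these limits, so the first is Pastur's theorem. For the second, expand in a Neumann series in $W_0$. Each term of positive order contains $W_0$ but not $W_0^T$, and its normalized trace tends to zero by Wick's formula.

On $\mathcal G'$, both traces are $O(1/N)$-Lipschitz functions of the underlying standard Gaussian variables. Lipschitz extension and Gaussian concentration [20] bound any fixed deviation by $e^{-N^2/C}$. A diagonal choice over rational $\zeta$ then gives events $\mathcal F\subset\mathcal G'$ with

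$$
\mathbb P_*(\mathcal G'\setminus\mathcal F)\le e^{-N^{3/2}},
$$

such that both traces converge to $G(\zeta)$, for all $\zeta\ge100$, along every sequence of realizations in $\mathcal F$. In particular, the spectral measure of $B$ converges to $\rho$ along such sequences.

**Step 2: a small index bounds the determinant.** Take realizations in $\mathcal E\cap\mathcal F$ along any subsequence. The spectral measures of $T$ have bounded second moments, by Schur's inequality. Any limit point $\chi$ is supported in the closed right half-plane.

The function $\int(\zeta+y)^{-1}d\chi(y)$ is analytic for $\operatorname{Re}\zeta>0$ and equals $G$ for large real $\zeta$. Stieltjes inversion forces $\operatorname{supp}\rho\subset[0,\infty)$. If this inclusion fails, $\mathcal E\cap\mathcal F$ is empty for large $N$, and we are done.

Otherwise, integration gives $\int\log|\zeta+y|\,d\chi(y)=U(\zeta)$ for $\zeta>0$. Upper semicontinuity of the logarithm and the second-moment bound imply

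$$
|\det(\zeta+T)|\le e^{N(U(\zeta)+o(1))}\quad\text{on }\mathcal E\cap\mathcal F, \tag{18}
$$

uniformly for $\zeta$ in compact subsets of $(0,\infty)$.

On the support of $\chi$ we have $|y|\le|\zeta+y|$. Letting $\zeta\downarrow0$ shows that (18) also holds at $\zeta=0$ when $\mu$ is admissible. Since $|\det T|\le C^N$ on $\mathcal G'$, the first assertion follows.

**Step 3: iterating an exponential gain.** It remains to treat the case $\operatorname{supp}\rho\subset[0,\infty)$ with $\sigma^2\int y^{-2}d\rho>1$. Define

$$
\Psi(\zeta,\eta)=U(\zeta)+\frac{\eta}{2\sigma^2}-\frac12\int\log[(\zeta+y)^2+\eta]\,d\rho(y).
$$

For small $\zeta>0$ this vanishes at $\eta=0$ and has negative $\eta$-derivative there. Choose $\eta,\delta>0$ and a compact interval $\mathcal I\subset(0,\infty)$ of positive length on which $\Psi\le-2\delta$.

Fix a realization of $H$ occurring in $\mathcal F$. Let $\pi_j$ be the supremum of

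$$
\mathbb P_*(\mathcal E\cap\mathcal F\mid H,\ WV=Y)
$$

over $N\times j$ matrices $V$ with orthonormal columns, the first being $e$, and over values $Y$ compatible with the prescribed $We$. We prove that for each fixed $j$ and all large $N$,

$$
\pi_j\le e^{-\delta N}\pi_{j+1}. \tag{19}
$$

Fix $V$ and $Y$. They determine the monic polynomial $\det(\zeta+V^TTV)$ of degree $j$. By Chebyshev's bound, its modulus is at least $(|\mathcal I|/4)^j$ at some $\zeta\in\mathcal I$. Choose this $\zeta$. The columns of $(\zeta+T)V$ then span a $j$-dimensional volume at least as large.

Let $V_\perp$ and $P$ be orthonormal bases of the orthogonal complements of the ranges of $V$ and $(\zeta+T)V$. Set

$$
T'=P^T(\zeta+T)V_\perp=B'-\sigma W',\qquad B'=P^T(\zeta+B)V_\perp .
$$

Conditionally, $B'$ is deterministic and $W'$ has independent Gaussian entries of variance $1/N$. Also $|\det(\zeta+T)|$ equals the above volume times $|\det T'|$. Thus (15) and (18) give

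$$
1_{\mathcal E\cap\mathcal F}\le1_{\mathcal E\cap\mathcal F}\;e^{N(U(\zeta)+o(1))}\,\mathcal D(T')^{-1}.
$$

Insert (17). For each $v\ne0$, its integrand depends on $W$ only through $WV_\perp v$. Conditioning on this vector adds one orthonormal column to $V$, so the conditional probability of $\mathcal E\cap\mathcal F$ is at most $\pi_{j+1}$. Hence

$$
\mathbb P_*(\mathcal E\cap\mathcal F\mid H,\ WV=Y)\le\pi_{j+1}\,e^{N(U(\zeta)+o(1))}\,\mathbb E\,\mathcal D(T')^{-1}.
$$

In suitable orthonormal bases, $B'$ is obtained from $\zeta+B$ by deleting $j$ rows and $j$ columns. Interlacing of singular values gives, uniformly in $V$ and $Y$,

$$
N^{-1}\log\det(B'^TB'+\eta)\ge\int\log[(\zeta+y)^2+\eta]\,d\rho(y)-o(1).
$$

By (16), the conditional probability is at most $\pi_{j+1}e^{N(\Psi+o(1))}$. This proves (19).

Iteration gives $\pi_1\le e^{-k\delta N}$ for every fixed $k$ and large $N$, uniformly in $H$. Together with Step 1, this proves the second assertion. ∎

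## Appendix D. Proof of Proposition 2

We use the events $\mathcal F$ of Appendix C, whose complements have exponentially small probability.

**Determinant.** Apply the factorization of Step 3 with $V=e$ and $\zeta=0$. It reads $|\det T|=|Te|\,|\det T'|$, and

$$
|Te|\ge e\cdot Te=2\langle x^4\rangle/q\ge2q .
$$

Markov's inequality, (16) and interlacing show that, with probability tending to one,

$$
\mathcal D(T')\ge\exp\{N[U(0)-\eta/(2\sigma^2)-o(1)]\}.
$$

Since $\eta>0$ is arbitrary, (15) gives the required lower bound.

**Index.** Choose $\delta>0$, smaller than $\min\operatorname{supp}\rho$, such that $\sigma^2\int|\zeta+y|^{-2}d\rho<1$ throughout $\Omega=\{\operatorname{Re}\zeta>-\delta\}$. Fix $\zeta\in\Omega$ and a realization of $H$ occurring in $\mathcal F$. Let $y_i$ be the eigenvalues of $B$.

Distinct principal minors of $W_0$ are orthogonal in $L^2$, and a minor of order $k$ has mean square $k!/N^k$. Expanding in the eigenbasis of $B$ gives

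$$
\mathbb E|\det(\zeta+B-\sigma W_0)|^2=\int_0^\infty e^{-u}\prod_i\Big(|\zeta+y_i|^2+\frac{\sigma^2u}{N}\Big)du .
$$

For $\eta>0$, the product is at most

$$
\prod_i\big(|\zeta+y_i|^2+\eta\big)\;\exp\Big[\frac{\sigma^2u}{N}\sum_i\frac1{|\zeta+y_i|^2+\eta}\Big].
$$

The coefficient of $u$ converges to a number below one. Letting $N\to\infty$ and then $\eta\to0$ bounds the integral by $e^{2N(U(\zeta)+o(1))}$.

Conditioning on $We$ changes this bound by at most a polynomial factor. To see this, take $e$ as the first basis vector. The unconditioned mean square is at least $\sigma^2/N$ times the mean squared norm of the cofactor vector of the first column. That cofactor vector is unaffected by the conditioning, and the conditioned first column has polynomially bounded norm.

Markov's inequality, the Borel–Cantelli lemma and Fubini's theorem now give, almost surely,

$$
\limsup_NN^{-1}\log|\det(\zeta+T)|\le U(\zeta)\quad\text{for almost every }\zeta\in\Omega .
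$$

Let $\chi$ be a limit point of the spectral measures of $T$, and put $U_\chi(\zeta)=\int\log|\zeta+y|\,d\chi(y)$. The corresponding potentials converge to $U_\chi$ in $L^1_{\rm loc}$. Hence $U_\chi-U$ is a nonpositive subharmonic function on $\Omega$.

By Step 1 of Appendix C, this function vanishes for large real $\zeta$. The maximum principle makes it vanish throughout $\Omega$. Thus $U_\chi$ is harmonic there, and $\chi$ has no mass in $\{\operatorname{Re}y<\delta\}$. The fraction of eigenvalues of $T$ with negative real part therefore tends to zero. ∎
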